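\documentclass[oneside]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\then{\Rightarrow}
\def\toto{\rightrightarrows}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{{\rm d}}
\def\m{\setminus}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\title{\vspace{-2cm}\bf Submersive fibrations are stably fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A smooth submersion $E\to B$ has the homotopy lifting property if and only if $E\times\R^2\to B$ is a fiber bundle. When the fibers do not have dimension 3, a single factor $\R$ is enough, and this is optimal. We prove this with no compactness or finiteness assumption. We also show that local triviality can be tested along coordinate lines, characterize it homotopically for fibers of dimension at least 5, and apply the results to the invariant linearization of proper Lie groupoids.
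\end{abstract}

\section{Introduction: Two ways of lifting curves}

Let $p:E\to B$ be a smooth submersion with fibers of dimension $n$. There are two classical ways of asking that the curves of $B$ lift coherently to $E$. The geometric one asks for a {\it complete connection}, a complement to $\ker\d p$ whose horizontal lifts never escape to infinity. By a theorem of del Hoyo \cite{dH}, one exists exactly when $p$ is a {\it fiber bundle}, that is, smoothly locally trivial. The topological one asks that $p$ be a {\it fibration}, so that homotopies of discs (Serre) or of arbitrary spaces (Hurewicz) can be lifted. Proper submersions have both properties \cite{E}. In general the first implies the second, and the converse fails for every $n\geq3$, as we recall in Example \ref{ex:sharp}.

The theorem of \cite{dH} does not tell us how to recognize a fiber bundle, nor how far a fibration is from being one. We address both questions, for arbitrary submersions, by proving the following.
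\begin{itemize}\itemsep=0pt
\item A submersion is a fibration if and only if $E\times\R^2\to B$ is a fiber bundle. If $n\neq3$ we can replace $\R^2$ by $\R$ (Theorem \ref{thm:main}).
\item A submersion is a fiber bundle if and only if it is trivial over every arc. It is even enough to look at segments parallel to the coordinate axes (Theorem \ref{thm:lines}).
\item For $n\geq5$, a submersion is a fiber bundle if and only if the preimage of every arc properly deformation retracts onto the fiber over each endpoint (Theorem \ref{thm:proper}).
\end{itemize}
The first is our main result. It says that a continuous lifting of homotopies can always be traded for a complete smooth connection, at the cost of one or two dimensions, whatever the base and the fibers are.

The closest earlier work is that of Meigniez \cite{Me}. He characterized fibrations by means of vanishing and emerging cycles, and bundles by means of exhaustive families of compact domains in the fibers. He deduced that a surjective submersion is a bundle if all its fibers are diffeomorphic to $\R^n$ \cite[Cor 31]{Me}, extending \cite{Pa}, or if it is a Serre fibration and $n=2$ \cite[Cor 32]{Me}. We use the latter result, and we follow him in reducing triviality to the transport of compact domains. For contractible fibers, stable triviality follows from his Corollary 31 and the theorems of McMillan and Stallings on products of contractible manifolds with a line \cite{Mc,St}. The idea that a Euclidean factor of large dimension turns homotopy equivalences into diffeomorphisms is due to Mazur \cite{Ma}. Theorem \ref{thm:proper} is close to Chapman's work on the topological local triviality of proper fibrations \cite{Ch}, which is linked to the smooth setting by the bundle theorem of \cite[Essay II]{KS}, although we assume no lifting property there. Arcs were used in \cite{IN} to test the lifting property of polynomial maps.

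In section 2 we show how to assemble complete connections given over parallel lines, which reduces everything to the case of an interval. In section 3 we carry compact domains along an interval, one handle at a time, by a variant of Stallings' engulfing \cite{St}. In section 4 we prove the characterizations, apply them to Stein fibers and to a problem of Crainic and Struchiner \cite{CS}, and discuss their sharpness. Manifolds are Hausdorff and second countable, fibers may be empty or disconnected, and an {\it arc} is a smoothly embedded compact interval.

\section{Testing local triviality along lines}

Suppose that a submersion is trivial over each one of a family of parallel lines. We would like to combine the corresponding complete connections into a single smooth one. They cannot be averaged \cite[Ex 1]{dH}, and they do not even spread from a line to its neighbors.

\begin{example}
For the projection $\R^3\to\R^2$, $(y,t,z)\mapsto(y,t)$, the lift $\partial_t+y^2z^2\partial_z$ of $\partial_t$ is complete over the line $y=0$, and over no segment of any parallel line.
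\end{example}

What does spread is completeness on a compact set, and this turns out to be enough. Let $E$ be a manifold, let $\tau:E\to\R$ and $g:E\to\R^m$ be smooth, and let $\mathcal A\subset TE$ be an affine subbundle on which $\d\tau=1$ and $\d g=0$. We call its sections {\it admissible} fields. Fix a compact interval $I$. An admissible field is {\it complete on} $C\subset\tau^{-1}(I)$ if its integral curve through each point of $C$ runs over the whole of $I$. The union of these curves over $I$ is the {\it track} of $C$. If $C$ is compact then so is its track, and the field is also complete on a neighborhood of $C$ in $\tau^{-1}(I)$.

Let $Z=\tau^{-1}(I)\cap g^{-1}(A)$, with $A\subset\R^m$ closed. Given $\xi,\eta$ admissible and $\chi$ a function of compact support, we have:
\begin{equation}\label{eq:cut}
\begin{gathered}
\text{if $\eta$ is complete on a set $C$, and $Z\cap\supp\chi\subset C\subset Z$,}\\
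\text{then $\eta+\chi(\xi-\eta)$ is complete on $C$.}
\end{gathered}
\end{equation}
Indeed, an integral curve that starts in $C$ stays in $Z$ while it is over $I$. If it failed to reach an end of $I$, it would leave $\supp\chi$ for good, and its last portion would be an integral curve of $\eta$ through a point of $C$. Such a curve does reach that end.

\begin{lemma}\label{lem:exhaust}
If for every compact $C\subset Z$ some admissible field is complete on $C$, then some admissible field is complete on $Z$.
\end{lemma}

\begin{proof}
Exhaust $E$ by compact sets $C_i\subset\inte C_{i+1}$. Suppose that $\xi_i$ is complete on $Z\cap C_i$, with track $T_i$. Take $\chi$ of compact support and equal to 1 on $C_i\cup T_i$, and take $\eta$ complete on $Z\cap(C_{i+1}\cup\supp\chi)$. By (\ref{eq:cut}), the field $\xi_{i+1}=\eta+\chi(\xi_i-\eta)$ is complete on $Z\cap C_{i+1}$. It agrees with $\xi_i$ on $C_i\cup T_i$, so $T_i\subset T_{i+1}$. The sequence is locally eventually constant, and its limit agrees with $\xi_i$ on $T_i$ for every $i$.
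\end{proof}

\begin{proposition}\label{prop:levels}
If for every $y\in\R^m$ some admissible field is complete on $\tau^{-1}(I)\cap g^{-1}(y)$, then some admissible field is complete on $\tau^{-1}(I)$.
\end{proposition}

\begin{proof}
We release the components of $g$ one at a time. Let $Z\subset\tau^{-1}(I)$ be defined by fixing the values of $g_1,\dots,g_{i-1}$, write $f=g_i$ and $Z_s=Z\cap f^{-1}(s)$, and suppose that for every $s$ we have an admissible $\eta_s$ complete on $Z_s$. We need a field complete on $Z$, and by Lemma \ref{lem:exhaust} it is enough to find one that is complete on a given compact $C\subset Z$. Write $C_s=C\cap Z_s$.

By compactness, $\eta_s$ is complete on $C_{s'}$ for every $s'$ near $s$. Hence there are $s_0<\dots<s_l$ with $f(C)\subset(s_0,s_l)$, and admissible fields $\xi_1,\dots,\xi_l$, such that $\xi_j$ is complete on $C_s$ for all $s\in[s_{j-1},s_j]$.

Fix $s=s_j$ with $0<j<l$, and put $\eta=\eta_s$. Take $\chi$ of compact support and equal to 1 on the tracks of $C_s$ under $\xi_j$ and under $\xi_{j+1}$. Consider the polygonal path of admissible fields with vertices
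$$\xi_j,\qquad \eta+\chi(\xi_j-\eta),\qquad \eta+\chi(\xi_{j+1}-\eta),\qquad \xi_{j+1}.$$
Every field on it is complete on $C_s$. Along the first and last sides the field does not change on the corresponding track, and along the middle one we apply (\ref{eq:cut}) to $Z_s$. Parametrize the path smoothly as $\zeta_u$, $u\in[-1,1]$, constant near the ends. By continuous dependence on parameters, for small $\delta>0$ every $\zeta_u$ is complete on $C_{s'}$ whenever $|s'-s|\leq\delta$.

Now set $\xi(x)=\zeta_{(f(x)-s_j)/\delta}(x)$ where $|f-s_j|\leq\delta$, for each $0<j<l$, and set $\xi=\xi_1,\dots,\xi_l$ on the successive remaining regions. This is a smooth admissible field. Its integral curves stay in the levels of $f$, and on the level $s$ it agrees with a field that is complete on $C_s$. Thus it is complete on $C$.
\end{proof}

\begin{remark}\label{rmk:equiv}
If a compact Lie group acts on $E$ preserving $\tau$, $g$ and $\mathcal A$, the proposition holds for invariant admissible fields. We only have to take the functions $\chi$ invariant in both proofs.
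\end{remark}

\begin{theorem}\label{thm:lines}
A submersion $p:E\to B$ is a fiber bundle if and only if it is trivial over every arc. It suffices that it be trivial over the compact segments parallel to the axes, in the charts of some atlas of $B$.
\end{theorem}

\begin{proof}
Bundles are trivial over arcs. For the converse we work in a coordinate box, that we identify with $\R^d$ axis by axis. Write $p=(g,\tau):E\to\R^{d-1}\times\R$, let $\mathcal A$ consist of the lifts of the last coordinate field, and let $I=[-1,1]$. A trivialization over $\{y\}\times I$ gives a complete lift there, which extends to an admissible field by a partition of 1. The flow of the field given by Proposition \ref{prop:levels} identifies $p^{-1}(\R^{d-1}\times I)$ with $p^{-1}(\R^{d-1}\times 0)\times I$ over $\R^{d-1}\times I$. By induction on $d$, the submersion is trivial over $I^d$.
\end{proof}

\section{Carrying handles along an arc}

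In this section $q:M\to I$ is the restriction of a submersion to an arc, and its fibers have dimension $N$. Intervals are compact, and a subscript denotes the part of a set that lies over a point or an interval. A connection is a vector field on which $\d q=1$. A {\it domain} is a compact, possibly empty, smooth submanifold of codimension 0 of a fiber. A {\it tube} over $J\subset I$ is the track over $J$ of a domain, under a connection that is complete on it. These are solid versions of the tubes of \cite{dH}. For a tube $P$ we put $\partial P=\bigcup_t\partial P_t$ and $\inte P=P\m\partial P$. For tubes or domains, $P\prec Q$ means $P\subset\inte Q$.

By Lemma \ref{lem:exhaust}, $q$ is trivial as soon as every compact set lies in a tube over $I$. We will build such tubes with three elementary operations.

\begin{enumerate}
\item[(T1)] Let $P$ be a tube over $J$. Any domain $D\succ P_t$ is the fiber of a tube $Y\succ P$ over a neighborhood of $t$ in $J$. Hence, given a compact $C\subset M_J$, we can subdivide $J$ so that over each piece $P\cup C$ lies in the interior of a tube. If $P\prec Q$ are tubes, some connection is tangent to both $\partial P$ and $\partial Q$, so the pair $(Q,P)$ is a product.

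\item[(T2)] Let $P\prec Q$ be tubes over $J$, and let $D\succ P_t$ be a domain that can be moved into $Q_t$ by an isotopy with compact support in $M_t\m P_t$. Then $D$ is the fiber of a tube $Y\succ P$ over the whole of $J$. In fact, the support lies in a short tube disjoint from $P$, along which we can damp out the isotopy. We get a fiber-preserving diffeomorphism $h$ that fixes $P$, with $D\subset h^{-1}(Q)$, and we use the product structure of $(h^{-1}(Q),P)$.

\item[(T3)] Let $Y,Y'$ be tubes over $[a,c]$ and $[c,b]$, with $Y_c=Y'_c$. Then every compact $C\subset\inte Y\cup\inte Y'$ lies in the interior of a tube over $[a,b]$. To see it, extend the two connections to $M$, and switch from the first to the second by a convex combination over $[c,c+\epsilon]$. Points near $Y_c$ move by $O(\epsilon)$ during the switch. So for small $\epsilon$ the new connection is complete on $Y_c$, and its curves through $C$ meet $\inte Y_c$.
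\end{enumerate}

We say that $q$ is {\it steady} if $M_t\to M_J$ is a homotopy equivalence for every interval $J$ and every $t\in J$. A Serre fibration is steady. By gluing deformation retractions along a fiber, we see that it is enough to consider the endpoints of each $J$, and that steadiness is a local property on $I$.

Given pairs of spaces $(U',V')\subset(U,V)$, we say that the first {\it compresses} in the second if every map $(X,X_0)\to(U',V')$, from a finite CW pair of dimension at most 2, is homotopic in $U$, relative to $X_0$, to a map into $V$. Here $X_0$ may be empty. By homotopy extension, it is the same to ask for a homotopy of maps of pairs. We will work under two hypotheses.

\begin{enumerate}\itemsep=0pt
\item[(A)] For every tube $P$ over an interval $J$, the submersion $M_J\m P\to J$ is steady.
\item[(B)] For every interval $J$, endpoint $t$ of $J$ and compact $C\subset M_J$, there is a compact $C'\supset C$ such that $(M_J\m C',M_t\m C')$ compresses in $(M_J\m C,M_t\m C)$.
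\end{enumerate}

Thanks to a collar, in (A) we may equally remove $\inte P$.

\begin{remark}\label{rmk:cofinal}
For (A) to hold, it is enough that every compact subset of every fiber $M_t$ lie in the interior of a tube $Q$, over a neighborhood of $t$, whose complement is steady. Indeed, given $P$ we can locally take such a $Q$ with $P\prec Q$. The complement of $P$ is then obtained by gluing the product $Q\m P$ to the complement of $\inte Q$, along the product $\partial Q$.
\end{remark}

Our strategy is as follows. Homotopical data can be carried along the whole interval in advance, and they fit into finitely many short tubes. In each of these, the data allow us to absorb a handle of index $k$, except for some handles of smaller index, and those can be carried by induction. The next two lemmas perform the absorption within a single fiber. They rely on general position and the standard handle calculus, for which we refer to \cite{Mi} and \cite[Ch 1]{L}. In both, isotopies are ambient and have compact support in the interior.

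\begin{lemma}\label{lem:low}
Let $V$ be a manifold of dimension $N\geq5$, let $S\subset V$ be a compact neat submanifold of dimension $j\leq2$, and let $L\subset V$ be closed. If $j=2$, assume that $L$ is a finite union of submanifolds of codimension at least 2. If $S$ is homotopic, relative to $\partial S$, to a map that misses $L$, then an isotopy moves $S$ off $L$.
\end{lemma}

\begin{proof}
Make the homotopy $S_s$ stationary near $\partial S$, and generic and interior elsewhere. If $2j+1<N$ it consists of embeddings, and we conclude by isotopy extension. Otherwise $j=2$ and $N=5$, and it consists of embeddings except at finitely many times $s_0$ when two sheets cross. In suitable time-dependent coordinates these sheets are $\R^2\times0\times\{0\}$ and $0\times\R^2\times\{s-s_0\}$.

Consider the property that $S_s$ can be moved off $L$ by an isotopy. It holds at the end of the homotopy, and it is constant between crossings. The surface on one side of a crossing is isotopic to the result of pushing a finger, in the surface on the other side, along the segment of the last axis that joins the two sheets. The finger can be as thin as we like, for the graphs over $0\times\R^2$ of functions $u$ with a given sign of $u(0)$ form a convex family that misses the first sheet. Now, if a surface can be moved off $L$, then so can its union with a segment, because a generic arc misses $L$. Hence the property survives each crossing, and it holds for $S$.
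\end{proof}

\begin{lemma}\label{lem:handle}
Let $R$ be a compact manifold of dimension $N\geq5$, with $\partial R=\partial_0\sqcup\partial_1$. Let $Q\subset R\m\partial_1$ be a compact submanifold of codimension 0 that contains a neighborhood of $\partial_0$, and let $\Delta\subset R$ be a neat $k$-disc with $\partial\Delta\subset\partial_0$. Suppose that either
\begin{enumerate}[(i)]\itemsep=0pt
\item $k\leq N-3$, and $\Delta$ is homotopic into $Q$ relative to $\partial\Delta$; or
\item $k\geq N-2$, and $(R\m Q,\partial_1)$ compresses in $(R,R\m\Delta)$.
\end{enumerate}
Then an isotopy moves $\Delta$ into the interior, relative to $R$, of a submanifold obtained from $Q$ by adding a collar and handles of index less than $k$.
\end{lemma}

\begin{proof}
On the cobordism that goes from $Q$ to $\partial_1$, take a Morse function whose critical values are ordered by index, and a gradient-like field. Let $R_i\subset R\m\partial_1$ be the union of $Q$ and a regular sublevel set that contains exactly the critical points of index at most $i$. Let $L$ be the union of the ascending manifolds of the critical points of index at least $k$. It is closed, and it is a finite union of submanifolds of codimension at least $k$. If $\Delta$ misses $L$, the downward flow, suitably cut off, moves it into $\inte R_{k-1}$. In particular, the case $k\leq2$ follows from Lemma \ref{lem:low}.

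Suppose that $3\leq k\leq N-3$. We may assume $R$ connected, with fundamental group $\pi=\pi_1(R_k)$. By general position and the flow, we first move $\Delta$ into $\inte R_k$. It defines an element of the handle complex $C_i=H_i(R_i,R_{i-1};\Z\pi)$, whose coordinates are the intersection numbers in $\Z\pi$ of $\Delta$ with the cocores of the $k$-handles. This complex computes $H_*(R,Q;\Z\pi)$, so by (i) the element is a boundary. The attaching sphere of a $(k+1)$-handle $e$, pushed slightly into $R_k$, bounds in $R$ an embedded disc disjoint from $\Delta$. Taking the band sum of $\Delta$ with this sphere, along an arc in $R_k$, is therefore an isotopy in $R$. It adds $\pm\gamma\,\partial e$ to our element, where the sign and $\gamma\in\pi$ are at our choice. After finitely many sums all the intersection numbers vanish. Since $\Delta$ and the cocores have codimension at least 3, the Whitney trick in $R_k$ makes them disjoint, and then $\Delta$ misses $L$.

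Suppose finally that $j=N-k\leq2$. Let $A_i$ be the closure of $R\m R_{N-i-1}$, which is a collar of $\partial_1$ together with the dual handles of index at most $i$. It suffices to move $A_j$ off $\Delta$, for then the inverse isotopy moves $\Delta$ into $\inte R_{k-1}$. We may assume that the collar $A_{-1}$ misses $\Delta$. By (ii), $A_j$ can be homotoped off $\Delta$ relative to $A_{-1}$.

Assume inductively that $A_{i-1}$ misses $\Delta$, and that $H_s$ is a homotopy moving $A_j$ off $\Delta$ relative to $A_{i-1}$, where $i\leq j$. Let $S\subset V=R_{N-i}$ be the union of the cores of the dual $i$-handles. The pairs $(R,V)$ and $(R\m\Delta,V\m\Delta)$ are built with handles of index at least $N-i+1\geq i+2$. So we can deform $H$ until $H_s(S)\subset V$ for every $s$. If $i=j$, Lemma \ref{lem:low} moves $S$ off $\Delta$ within $V$. If $i<j$, then $2i+1<N$, and after a further deformation $H_s|_S$ is the restriction of an isotopy $h_s$ of $V$. In this case $h_1h_s^{-1}H_s$ is a homotopy from $h_1|_{A_j}$ to $H_1$ that is stationary on $A_{i-1}\cup S$. Thus, after moving the handles by $h_1$, the cores miss $\Delta$ and the homotopy is relative to $A_{i-1}\cup S$. In both cases we shrink $A_i$ by an isotopy into a neighborhood of $A_{i-1}\cup S$ that misses $\Delta$. Since $A_i$ deformation retracts onto $A_{i-1}\cup S$, when $i<j$ the homotopy can be made relative to $A_i$, and the induction goes on.
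\end{proof}

\begin{proposition}\label{prop:trivial}
If $N\geq5$ and $q:M\to I$ satisfies (A) and (B), then $q$ is trivial.
\end{proposition}

\begin{proof}
We prove the following claim by induction on $k$. {\it If $P$ is a tube over any $J=[a,b]$, and a domain $D\succ P_a$ is obtained from $P_a$ by adding a collar and handles of index at most $k$, then $D$ is the fiber of a tube $Y\succ P$ over $J$.} By symmetry, the same will hold at $b$.

For $k=N$ the claim applies to every domain $D\succ P_a$, and this gives the result. In fact, by (T1) a compact set is covered by the interiors of tubes over the pieces of a subdivision of $I$. Given two consecutive tubes, take a domain that contains in its interior both fibers over the common endpoint, carry it to both sides by the claim, and glue by (T3). Repeating this we get a single tube that contains the compact set, and Lemma \ref{lem:exhaust} applies.

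If there are no handles, the claim follows from (T2), taking as $Q$ a slight thickening of $P$. For the inductive step we add the handles one at a time, so we may assume that $D$ has a single one, of index $k$. Write $W=M_J\m\inte P$, and let $\Delta\subset W_a$ be the core of the handle, extended down to $\partial P_a$. Then $D$ can be shrunk into any neighborhood of $P_a\cup\Delta$, by an isotopy that is the identity near $P_a$. By a {\it partial solution} over $[a,c]$ we mean a tube $Y\succ P$ over $[a,c]$ with $Y_a=D$. A product structure on $(Y,P)$ carries $\Delta$ to a core $\Delta_c$ of $Y_c$. We will establish the following.
\begin{itemize}
\item[$(*)$] There are $a=t_0<\dots<t_l=b$ and tubes $Q^i\succ P$ over $[t_i,t_{i+1}]$ such that, for $c=t_i$, $i<l$, and for {\it every} partial solution over $[a,c]$, Lemma \ref{lem:handle} applies to $\Delta_c$, $Q=Q^i_c\m\inte P_c$ and $R=D'\m\inte P_c$, for some domain $D'\succ Q^i_c$. Here $\partial_0=\partial P_c$ and $\partial_1=\partial D'$.
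\end{itemize}

Let us first see that $(*)$ is enough. Given a partial solution $Y$ over $[a,c]$, $c=t_i$, the lemma and a shrinking move $Y_c$, away from $P_c$, into a domain obtained from $Q^i_c$ by adding a collar and handles of index less than $k$. By induction, this domain is the fiber of a tube over $[t_i,t_{i+1}]$ that contains $Q^i$. By (T2), $Y_c$ is the fiber of a tube $Y'\succ P$ over $[t_i,t_{i+1}]$. By (T3), some tube over $[a,t_{i+1}]$ contains $P_{[a,t_{i+1}]}\cup\Delta$ in its interior, and (T2) turns it into a partial solution over $[a,t_{i+1}]$. Starting with $Y=D$ over $\{a\}$, we reach $b$ in $l$ steps.

\medskip

{\it Proof of $(*)$ for $k\leq N-3$.} By (A), each inclusion $(W_t,\partial P_t)\to(W,\partial P)$ induces a bijection on homotopy classes of maps from $(\Delta,\partial\Delta)$. So $\Delta$ determines a class in each fiber, and $\Delta_c$ represents it for every partial solution. For each $t$, take a domain that contains $P_t$ and a representative in its interior, and spread it by (T1) to a tube over a neighborhood of $t$. By the product structure, every fiber of this tube contains a representative. A subdivision subordinate to these neighborhoods gives the $Q^i$. Then $\Delta_c$ is homotopic into $Q$ as a map of pairs, and hence also relative to its boundary, since $\partial P_c\subset Q$. We take $D'$ large enough to contain the homotopy in its interior.

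\medskip

{\it Proof of $(*)$ for $k\geq N-2$.} Apply (B) at $a$ to $C=P\cup D$, obtaining $C'$. By (T1), choose the subdivision and the $Q^i$ so that $C'_{[t_i,t_{i+1}]}\subset\inte Q^i$. Now fix $c=t_i$ and a partial solution $Y$ over $[a,c]$, and put $Z=M_{[a,c]}\m Y$.

By (B) for $[c,b]$ at $c$, there is a compact $C_1\supset C'\cup Y$ such that $(M_{[c,b]}\m C_1,M_c\m C_1)$ compresses in $(W,Z)$. The space $M_J\m C_1$ is obtained by attaching the cells of this pair to $M_{[a,c]}\m C_1\subset Z$. By cellular approximation,
\begin{equation}\label{eq:comp}
(M_J\m C_1,\ M_{[a,c]}\m C_1)\quad\text{compresses in}\quad(W,Z).
\end{equation}
Apply (B) for $J$ at $a$ to $C_1$, obtaining $C_1'$, and take a domain $D_1\subset M_c$ that contains $Q^i_c$ and $C_1'\cap M_c$ in its interior. Triangulate $D_1\m\inte Q^i_c$. Let $X$ be the union of the closed simplices of dimension at most 2 that are not contained in $\partial D_1$, and let $X_0=X\cap\partial D_1$, which has dimension at most 1.

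Since $X_0$ misses $C_1'$, there is a homotopy $G:X_0\times[0,1]\to M_J\m C_1$ from the inclusion to a map into $M_a$. Together with the inclusion of $X$, it gives a map of a 2-dimensional pair
$$X\cup G:\big(X\cup (X_0\times[0,1]),\ X_0\times1\big)\to(M_J\m C',\ M_a\m C').$$
By the choice of $C'$, this map can be deformed in $W$, relative to $X_0\times1$, into $M_a\m D\subset Z$. On the other hand, by (\ref{eq:comp}), $G$ is homotopic in $W$, relative to both ends, to a map $G'$ into $Z$. So $X\cup G'$ can also be deformed into $Z$ relative to $X_0\times 1$. As the cylinder $G'$ lies in $Z$, this means that the inclusion $(X,X_0)\to(W,Z)$ is homotopic, as a map of pairs, to a map into $Z$.

By (A), applied to $P$ and to $Y$, both $W_c\to W$ and $Z_c\to Z$ are homotopy equivalences. Therefore $X$ can be deformed into $Z_c$ within $W_c$, relative to $X_0$. Take $D'\succ D_1$ containing this deformation. Any map of a 2-dimensional pair into $(R\m Q,\partial_1)$ can be deformed into $(D'\m\inte D_1)\cup X$ by cellular approximation, and from there into $Z_c\cap R$, relative to the subcomplex. Since $Z_c$ misses $\Delta_c$, this is hypothesis (ii) of Lemma \ref{lem:handle}.
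\end{proof}

\section{Fibrations and fiber bundles}

We now look for situations where (A) and (B) hold. The first one gives an intrinsic description of fiber bundles. Recall that a subspace $F\subset M$ is a {\it proper deformation retract} if there is a proper homotopy $M\times[0,1]\to M$, stationary on $F$, from the identity to a retraction onto $F$.

\begin{theorem}\label{thm:proper}
A submersion $p:E\to B$ with fibers of dimension $n\geq5$ is a fiber bundle if and only if, for every arc $J\subset B$, the fiber over each endpoint is a proper deformation retract of $p^{-1}(J)$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. By Theorem \ref{thm:lines} and Proposition \ref{prop:trivial}, we only have to check (A) and (B) for the restriction $q:M\to I$ to an arc. For (B), take as $C'$ the set of points whose path under the deformation meets $C$.

For (A), let $P$ be a tube over $[a,b]$ and put $W=M_{[a,b]}\m P$. Tubes restrict to tubes, so by symmetry it suffices to show that every map $\phi:(D^k,S^{k-1})\to(W,W_a)$ can be deformed, as a map of pairs, into $W_a$. Let $c$ be the infimum of the $t$ such that $\phi$ can be deformed into $W_{[a,t]}$. We claim that it is attained. If $c<b$, take a proper deformation of $M_{[c,b]}$ onto $M_c$, and a tube $P^+\succ P$ obtained by adding a collar. The points outside $\inte P^+$ whose path meets $P$ form a compact set. It is disjoint from $M_c$, and hence from some $M_{[c,c+\epsilon]}$. We deform $\phi$ into $W_{[a,c+\epsilon]}$, push it fiberwise out of $\inte P^+$, and apply the deformation, extended by the identity over $[a,c]$. This proves the claim. Finally, if $c>a$, flowing backwards for a short time along a connection, cut off outside a neighborhood of $\phi(D^k)\cap W_c$, would take $\phi$ strictly below $c$. So $c=a$.
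\end{proof}

A fibration need not satisfy this condition, because it has no control over fundamental groups at infinity. It does control homology at infinity, by duality. Multiplying by $\R$ suspends the ends, and this turns homological control into homotopical control. In the next two lemmas $E\to[a,b]$ is a steady submersion with $E$ connected, $F=E_a$ and $\pi=\pi_1(E)$.

\begin{lemma}\label{lem:dual}
For every $i$ and every compact $C\subset E$ there is a compact $C'\supset C$ such that $H_i(E\m C',F\m C';\Z\pi)\to H_i(E\m C,F\m C;\Z\pi)$ is zero.
\end{lemma}

\begin{proof}
Let $L$ be any $\Z\pi$-module. We have $H^*(E,F;L)=0$. We also have $H^*_c(E,F;L)=0$, for by Poincar\'e--Lefschetz duality this is the homology of $(E,E_b)$ with twisted coefficients. The long exact sequence gives $\varinjlim_{C'}H^i(E\m C',F\m C';L)=0$. Now take as $L$ an injective module containing $H_i(E\m C,F\m C;\Z\pi)$. Then $H^i(-;L)={\rm Hom}_{\Z\pi}(H_i(-;\Z\pi),L)$, and the class given by the inclusion vanishes outside some $C'$.
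\end{proof}

Fix $r>0$. For $U\subset E$ open and $V=U\cap F$, write
$$\hat U=(U\times\R)\cup(E\times\{|s|>r\}),\qquad \hat V=\hat U\cap(F\times\R).$$
If $U=E\m C$, then $\hat U$ is the complement of $C\times[-r,r]$ in $E\times\R$.

\begin{lemma}\label{lem:susp}
Let $U_2\subset U_1\subset U_0$ be open in $E$. If the maps $H_0(U_2,V_2)\to H_0(U_1,V_1)$ and $H_1(U_1,V_1)\to H_1(U_0,V_0)$ vanish with coefficients in $\Z\pi$, then $(\hat U_2,\hat V_2)$ compresses in $(\hat U_0,\hat V_0)$.
\end{lemma}

\begin{proof}
For $A\subset E$, let $\Sigma A=E\cup(A\times[-1,1])\cup E$ be the double mapping cylinder of the inclusion. Since $F\to E$ is a homotopy equivalence, the pairs $(\hat U_i,\hat V_i)$ are naturally weakly equivalent to $(\Sigma U_i,\Sigma V_i)$, and we work with these. The relative cells of $(\Sigma U_2,\Sigma V_2)$ are the products $e\times[-1,1]$, for $e$ a simplex of $U_2$ that is not in $V_2$. So we only have to compress $\Gamma\times[-1,1]$, for a finite graph $\Gamma\subset U_2$. By the first hypothesis, we can deform $\Gamma$ in $U_1$, relative to $\Gamma\cap V_2$, until its vertices lie in $V_1$. It remains to show that, for a path $\alpha$ in $U_1$ with ends in $V_1$, the square $\alpha\times[-1,1]$ is trivial in $\pi_2(\Sigma U_0,\Sigma V_0)$.

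Lifting everything to the universal cover of $E$, we may assume that $E$ is simply connected and use integer coefficients. Let $U$ be the component of $U_0$ that contains $\alpha$, and let $V=V_0\cap U$. By the second hypothesis, $\alpha$ vanishes in $H_1(U,V)\cong H_2(\Sigma U,\Sigma V)$. In particular its ends lie in the same component of $V$. By van Kampen's theorem, $\Sigma U$ is simply connected, and so is $\Sigma V'$ for every component $V'$ of $V$. Hence the boundary of the square bounds a disc in $\Sigma V$, and together they form a sphere $\sigma\in\pi_2(\Sigma U)=H_2(\Sigma U)$ that comes from $H_2(\Sigma V)$. By Mayer--Vietoris, this last group is generated by the images of the groups $H_2(\Sigma V')=\pi_2(\Sigma V')$. Thus $\sigma$ comes from $\pi_2(\Sigma V)$, and the square is trivial.
\end{proof}

\begin{theorem}\label{thm:main}
For a submersion $p:E\to B$ with fibers of dimension $n$, the following are equivalent:
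\begin{enumerate}[(i)]\itemsep=0pt
\item $p$ is a Hurewicz fibration;
\item $p$ is a Serre fibration;
\item $p$ is steady over every arc;
\item $E\times\R^2\to B$ is a fiber bundle.
\end{enumerate}
If $n\neq3$, they are also equivalent to:
\begin{enumerate}
\item[(v)] $E\times\R\to B$ is a fiber bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\then$(ii)$\then$(iii) and (v)$\then$(iv) are clear. If some $E\times\R^l\to B$ is a bundle, then it is a Hurewicz fibration, and so is its fiberwise retract $p$. This gives (iv)$\then$(i).

The main point is (iii)$\then$(v) for $n\geq4$. By Theorem \ref{thm:lines} we may replace $B$ by an arc, and treating each component separately, we may assume $E$ connected. We check (A) and (B) for $M=E\times\R$, so that Proposition \ref{prop:trivial} applies. Every compact subset of $M_J$ lies in some $C\times[-r,r]$, with $C\subset E_J$ compact. Starting with $U_0=E_J\m C$ and using Lemma \ref{lem:dual} twice, we get complements of compact sets $U_1,U_2$ as in Lemma \ref{lem:susp}. This proves (B).

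For (A), by Remark \ref{rmk:cofinal} it is enough to consider the tubes obtained by rounding the corners of $K\times[-r,r]$, where $K$ is a tube of $E$ over some $J$. The rounding does not affect the homotopy types of the complements. Let $F$ be the fiber over an endpoint $t$, and let $U=E_J\m K$. We have to show that $\hat V\to\hat U$ is a homotopy equivalence. The inclusions $F\to E_J$, $K_t\to K$ and $\partial K_t\to\partial K$ are homotopy equivalences, so by Mayer--Vietoris
\begin{equation}\label{eq:mv}
H_*(E_J\m K,\ F\m K;L)=0\quad\text{for every local system $L$ on $E_J$.}
\end{equation}
Lemma \ref{lem:susp}, with $U_0=U_1=U_2=U$, shows that $(\hat U,\hat V)$ is 2-connected. If $L$ is any local system on $\hat U$, its restriction to $U$ extends over $E_J$, because $\hat U$ contains $E_J\times\{r+1\}$. Therefore $H_*(\hat U,\hat V;L)\cong H_{*-1}(U,V;L)=0$, and we conclude by the theorems of Hurewicz and Whitehead.

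For any $n$, condition (iii) passes to $E\times\R^l\to B$. Taking $l=4$, what we have proved gives (iii)$\then$(i). If $n=3$, taking $l=1$ gives (iii)$\then$(iv). It remains to prove (ii)$\then$(v) for $n\leq2$, and we may assume $p$ surjective, since its image is a union of components. If $n=2$ or $n=1$, we apply \cite[Cor 32]{Me}, recalled in the introduction, to $E$ or to $E\times\R$ respectively. If $n=0$, path lifting says that the only connection is complete, so $p$ is a covering.
\end{proof}

By \cite{dH}, conditions (iv) and (v) can be rephrased as the existence of a complete connection on the stabilized submersion, or of a complete metric that makes it a Riemannian submersion. When the fibers have enough room of their own, no extra factor is needed. Call a domain {\it thin} if it is built with handles of index at most $n-3$. A Stein manifold of complex dimension $d\geq3$ is exhausted by thin domains, as the critical points of a strictly plurisubharmonic Morse exhaustion have index at most $d$.

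\begin{corollary}\label{cor:stein}
Let $p$ be a submersion with $n\geq5$ whose fibers are exhausted by thin domains, for instance Stein manifolds of complex dimension at least 3. Then $p$ is a fiber bundle if and only if it is a Serre fibration.
\end{corollary}

\begin{proof}
As before, we check (A) and (B) for a steady $q:M\to I$, with $M$ connected and $\pi=\pi_1(M)$. By general position, removing a tube with thin fibers from $M_J$, or a thin domain from $M_t$, leaves a connected space with fundamental group $\pi$. Together with (\ref{eq:mv}) and Remark \ref{rmk:cofinal}, this gives (A).

Any compact subset of $M_J$ is covered by tubes with thin fibers over the pieces of a subdivision. Over each point of the subdivision, including the endpoints, add a thin domain that contains the adjacent fibers, and call $C$ the resulting compact set. For an endpoint $t$, both $M_J\m C$ and $M_t\m C$ are connected with fundamental group $\pi$, the first by van Kampen's theorem. So they form a 1-connected pair, whose $\pi_2$ is its $H_2$ with coefficients in $\Z\pi$. By Lemma \ref{lem:dual}, there is a larger $C'$ of the same kind for which the inclusion of pairs is zero on $\pi_2$. This gives (B).
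\end{proof}

Our second application concerns a proper Lie groupoid $G\toto G_0$. It is {\it invariantly linearizable} around an orbit if it is isomorphic to its linear model over saturated neighborhoods of that orbit, by an isomorphism that is the identity over the orbit. Crainic and Struchiner \cite{CS} asked whether the triviality of the source map ensures this. It does not \cite{We,dHdM}. We show that the failure disappears after multiplying by the pair groupoid of the plane, an operation that does not change the Morita class.

\begin{corollary}\label{cor:groupoid}
The source map $s$ of a proper Lie groupoid $G\toto G_0$ is a Serre fibration if and only if the product of $G$ with $\R^2\times\R^2\toto\R^2$ is invariantly linearizable around every orbit.
\end{corollary}

\begin{proof}
The source of a linear model is locally trivial. So if the product is invariantly linearizable, then $G\times\R^2\to G_0$ is a bundle, and $s$ is a fibration.

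Conversely, let $x\in G_0$ have isotropy group $K$, which is compact, and normal representation $V$. By the linearization theorem \cite[Thm 1]{CS}, we can identify $V$ with a slice through $x$, over which $G$ is the action groupoid $K\ltimes V$. Then $K$ acts freely on $S=s^{-1}(V)$, and $s:S\to V$ is an equivariant submersion. Over the open saturation of the slice, $G$ is isomorphic to $(S\times_VS)/K\toto S/K$, by $(g,h)\mapsto gh^{-1}$. The linear model is the same construction applied to $S_0\times V\to V$, cf. \cite[\S4]{CS}. For the product groupoid, $S$ is replaced by $S'=S\times\R^2$. We therefore need an equivariant diffeomorphism $S'_0\times V\to S'$ over $V$. Any such map can be corrected by an automorphism of $S'_0$ so as to be the identity over $0$.

Let $E=\{(e,v,t)\in S'\times V\times\R:s(e)=tv\}$, which is a $K$-manifold with a submersion onto $V\times\R$. Let $\tau=t$ and $I=[0,1]$, and let $\mathcal A$ consist of the lifts of $\partial_t$. Let $g$ be given by a finite set of generators of the invariant polynomials in $v$, which separate the orbits of $K$. A nonempty level of $g$ is a closed submanifold $K\times_{K_v}E_v$, where $E_v$ is the part of $E$ over $\{v\}\times\R$. The pullback of $S$ along $t\mapsto tv$ is a Serre fibration over $\R$. So is its quotient by the free action of $K_v$, because discs in the quotient can be lifted. By Theorem \ref{thm:main}, $E_v/K_v\to\R$ is a bundle, and it has a connection that is complete over $I$. We lift it invariantly to $E_v$, where it is still complete as $K_v$ is compact. Then we spread it over the level by $K$, extend it to an admissible field on $E$, and average. By Remark \ref{rmk:equiv}, some invariant admissible field is complete on $\tau^{-1}(I)$. Its flow from $\tau^{-1}(0)=S'_0\times V$ to $\tau^{-1}(1)=S'$ is the required diffeomorphism.
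\end{proof}

We close by discussing the restrictions on dimensions. We do not know whether (v) can be included in Theorem \ref{thm:main} when $n=3$, nor whether Theorem \ref{thm:proper} holds in that dimension. The following construction, of a kind found in \cite{Fe,Me,We}, shows that the factor $\R$ cannot be dropped for any $n\geq3$, and that Theorem \ref{thm:proper} fails for $n=4$.

\begin{example}\label{ex:sharp}
Let $V$ be an $n$-manifold, and let $U\subset V$ be an open subset whose inclusion is a homotopy equivalence. The projection onto $\R$ of
$$E=\{(x,t)\in V\times\R:\ x\in U\text{ or }t\neq0\}$$
is steady, so it is a fibration, and Theorem \ref{thm:main} gives $U\times\R\cong V\times\R$ when $n\neq3$. For every $n\geq3$ there is a contractible $V$ that is not diffeomorphic to $\R^n$. Taking as $U$ the interior of a smooth closed ball, we get a fibration that is not a bundle, as its fibers are not all diffeomorphic. If $V$ is an exotic $\R^4$, the generalized Schoenflies theorem shows that $(V,U)$ is homeomorphic to $\R^4$ with its unit ball. For this standard pair the projection is trivial by \cite[Cor 31]{Me}. Hence $E\to\R$ is topologically trivial and satisfies the condition of Theorem \ref{thm:proper}, but it has no complete connection.
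\end{example}

\end{document}
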